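# Quantizing All Linear Perturbations about Taub: Decoupled Oscillators and Exact Graviton Creation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reduce the second variation of the Einstein action about an arbitrary Taub universe, imposing no symmetry on the perturbations. Apart from four canonical pairs of constants, the gauge-invariant phase space is a sum of decoupled harmonic oscillators, two for each scalar harmonic of $\mathbb S^3$. Their frequencies squared are explicit, real, and regular at all times. For every mode that varies along the Hopf fibres, we obtain the squeezed states and an exact formula for the number of gravitons created between the two Cauchy horizons. The initial and final Fock representations are always inequivalent. For nonzero mass parameter, every such mode is excited, and its curvature diverges at one of the horizons at least.

## Introduction

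The Taub universe [1] is a closed vacuum cosmology bounded by two Cauchy horizons. Bae [2] applied the Jacobi method of second variation to its diagonal homogeneous perturbations and found two gauge-invariant oscillators. He solved the one tangent to the Taub family, $Q_+'$. He left the transverse oscillator $\beta_-'$ unsolved and proposed an extension to inhomogeneous perturbations.

Classical perturbations of Taub were studied by Bonanos [3], and homogeneous perturbations of the adjoining NUT region by Holzegel [4]. The Teukolsky equation separates on Kerr–Taub–NUT [5], and the metric perturbation itself has recently been separated on Kerr–NUT–(A)dS [6]. On Kerr, Hertz potentials and Teukolsky fields have been used for quantization [7–9]. We know of no complete canonical reduction on Taub, and of no computation of graviton creation there. We supply both.

Several of our tools come from black hole theory. We use Wald's adjoint identity [10,11] and its relation to the symplectic form [7,12]. Our change of variable is of the kind introduced by Chandrasekhar and Detweiler [13]. The link between scattering and monodromy is that of Ref. [14].

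Section I fixes the background. Section II derives the oscillators and proves that they are complete (Result 1). Section III quantizes them, computes the graviton number (Result 2), and proves that it is nonzero (Result 3). Section IV treats $\beta_-'$. We set $\hbar=1$.

## I. Taub Background and Its Harmonics

For $L>0$ and real $M$, the metric is

$$
ds^2=-\frac{\Sigma}{\Delta}dt^2+\Sigma\left[(\sigma^1)^2+(\sigma^2)^2\right]+\frac{4L^2\Delta}{\Sigma}(\sigma^3)^2,\tag{1}
$$

where $\Sigma=t^2+L^2$, $\Delta=L^2+2Mt-t^2$ and $d\sigma^i=\frac12\epsilon_{ijk}\sigma^j\wedge\sigma^k$. The horizons are at $t_\pm=M\pm t_0$, with $t_0=\sqrt{M^2+L^2}$, so $t_-<0<t_+$. A dot denotes $d/dt$. Taub's time $\tau$, normalized by $d\tau=dt/\Delta$, covers the real line.

Let $e_i$ be the frame dual to $\sigma^i$. The Killing fields are spanned by $e_3$, which generates the Hopf fibres, and the three right-invariant fields. The operators $J_i=-ie_i$ obey the angular momentum algebra. Choose harmonics $Y_{jrk}$, orthonormal for the measure $\sigma^1\sigma^2\sigma^3$ of volume $16\pi^2$, with

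$$
J^2Y=j(j+1)Y,\qquad J_3Y=(k-2)Y.\tag{2}
$$

Here $j=0,\frac12,1,\dots$, $k=2-j,\dots,2+j$, and $r$ takes $2j+1$ values. The shift by 2 makes $k$ the fibre charge of the metric perturbation below. Define

$$
\omega=\frac{k}{2L},\qquad \lambda=j(j+1)-k^2-2,\tag{3}
$$

$$
\theta=\omega\int\frac{\Sigma}{\Delta}dt=-\omega\left[t+t_+\ln(t_+-t)+t_-\ln(t-t_-)\right].\tag{4}
$$

With $\zeta=t+iL$, a global principal null tetrad $(\ell,\hat\ell,m,\bar m)$ has directional derivatives

$$
D=\partial_t-\frac{\Sigma\,e_3}{2L\Delta},\qquad \hat D=\frac{\Delta}{2\Sigma}\partial_t+\frac{e_3}{4L},\qquad \delta=\frac{e_1+ie_2}{\sqrt2\,\bar\zeta}.
$$

In the Newman–Penrose conventions of [10], their commutators give the nonzero spin coefficients

$$
\rho=-\frac1\zeta,\quad \mu=\frac{\Delta}{2\Sigma\zeta},\quad \epsilon=-\frac{i\Sigma}{4L\Delta},\quad \gamma=\mu-\frac{\dot\Delta}{4\Sigma}+\frac{i}{8L}.
$$

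The Weyl scalar is $\Psi_2=-(M+iL)/\zeta^3$.

## II. Jacobi Method of Second Variation

The second variation of the action is proportional to $\int h\cdot\mathcal Eh\,dV$, where $\mathcal E$ is the formally self-adjoint linearized Einstein operator. Let $\chi(t)$ be smooth, equal to 0 near $t_-$ and to 1 near $t_+$. By Green's identity, the ADM symplectic form on solutions is

$$
\varpi(h,\tilde h)=C_0\int h\cdot\mathcal E(\chi\tilde h)\,dV.\tag{5}
$$

The $C_i$ denote nonzero real constants that do not depend on the mode. The background operators preserve the spin $j$ of frame components, so we treat one $j$ at a time.

### A. Hertz potentials

On a vacuum type D background, Teukolsky's equation is an operator identity $\mathcal{SE}=\mathcal{OT}$, where $\mathcal Th$ is the gauge-invariant perturbation of $\Psi_0$ [10,11]. Its adjoint is $\mathcal{ES}^\dagger=\mathcal T^\dagger\mathcal O^\dagger$. Hence $h=2\,\mathrm{Re}\,\mathcal S^\dagger\psi$ is a solution whenever $\mathcal O^\dagger\psi=0$. With $\mathcal D=D+4\epsilon$, the operators specialize here to

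$$
\mathcal O^\dagger=(\hat D+3\gamma-\bar\gamma+\bar\mu)(\mathcal D+3\rho)-\bar\delta\delta-3\Psi_2,
$$

$$
(\mathcal S^\dagger\psi)_{ab}=-\ell_a\ell_b\,\delta^2\psi+2\ell_{(a}m_{b)}\,\delta(\mathcal D+\rho+\bar\rho)\psi-m_am_b(\mathcal D-\rho)(\mathcal D+3\rho)\psi.\tag{6}
$$

When $h_{ab}\ell^b=0$, one has $\mathcal Th=C_1(\bar{\mathcal D}-\bar\rho)^2h_{mm}$. Since $(\partial_t+1/\zeta)^3(\partial_t-3/\zeta)=\partial_t^4$, it follows that

$$
\overline{\mathcal Th}=-C_1\mathcal D^4\psi.\tag{7}
$$

Put $\psi=e^{i\theta}f(t)Y_{jrk}$ and $f_n=d^nf/dt^n$. Acting on $f$, the operators become

$$
\begin{aligned}
\mathcal D&\to\partial_t,\\
2\Sigma(\hat D+3\gamma-\bar\gamma+\bar\mu)&\to\Delta\partial_t+2i\omega\Sigma-\dot\Delta+3\Delta/\zeta,\\
-2\Sigma\bar\delta\delta&\to j(j+1)-(k-1)(k-2).
\end{aligned}
$$

The poles in $\zeta$ cancel because $\zeta\dot\Delta-2\Delta=-2(M+iL)\bar\zeta$. Thus $2\Sigma\,\mathcal O^\dagger\psi=e^{i\theta}E_0Y$, and $f$ obeys the confluent Heun equation

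$$
E_0\equiv\Delta f_2+(2i\omega\Sigma-\dot\Delta)f_1+(\lambda-6i\omega t)f=0.\tag{8}
$$

Its $n$th derivative is

$$
\begin{aligned}
E_n={}&\Delta f_{n+2}+[2i\omega\Sigma+(n-1)\dot\Delta]f_{n+1}\\
&+[\lambda+n(3-n)+(4n-6)i\omega t]f_n+2i\omega n(n-4)f_{n-1}=0.
\end{aligned}\tag{9}
$$

### B. Symplectic form

In Eq. (5) we may replace $\chi\mathcal S^\dagger\tilde\psi$ by $\mathcal S^\dagger(\chi\tilde\psi)$, because the difference has compact support and $\mathcal Eh=0$. The adjoint identity then gives

$$
\varpi=2C_0\,\mathrm{Re}\int(\mathcal Th)\,\mathcal O^\dagger(\chi\tilde\psi)\,dV.
$$

Insert Eq. (7) and $dV=2L\Sigma\,dt\,\sigma^1\sigma^2\sigma^3$, and integrate the $\ddot\chi$ term by parts:

$$
\begin{aligned}
\varpi&=C_2L\sum_{jrk}\mathrm{Re}\int\dot\chi\,\mathcal W\,dt,\\
\mathcal W&=\Delta\bar f_4\tilde f_1-\left[\Delta\bar f_5+(2\dot\Delta-2i\omega\Sigma)\bar f_4\right]\tilde f.
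\end{aligned}\tag{10}
$$

Eliminating $\bar f_5$ and $\bar f_4$ with $\bar E_3$ and $\bar E_2$ gives

$$
\begin{aligned}
\mathcal W={}&\bar f_3\left[(2i\omega\Sigma-\dot\Delta)\tilde f_1+(\lambda-6i\omega t)\tilde f\right]\\
&-\bar f_2\left[(\lambda+2-2i\omega t)\tilde f_1-6i\omega\tilde f\right]-8i\omega\bar f_1\tilde f_1.
\end{aligned}
$$

Applying $E_0$ and $E_1$ to the brackets yields $\mathcal W=\langle f_1,\tilde f_1\rangle$, where

$$
\langle v,w\rangle=\Delta(\dot{\bar v}\,\ddot w-\ddot{\bar v}\,\dot w)+2i\omega\Sigma\,\dot{\bar v}\,\dot w-8i\omega\,\bar vw.\tag{11}
$$

The equation $E_2=0$ reads $\mathcal Lw=0$ for $w=f_1$, with

$$
\mathcal L=\Delta\partial_t^3+(2i\omega\Sigma+\dot\Delta)\partial_t^2+(\lambda+2+2i\omega t)\partial_t-8i\omega.
$$

Differentiation gives

$$
\frac{d}{dt}\langle v,w\rangle=\dot{\bar v}\,\mathcal Lw-\overline{\mathcal Lv}\,\dot w,\tag{12}
$$

so $\mathcal W$ is constant.

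### C. Decoupling the linearized Hamiltonian

Introduce the constants

$$
a=\lambda(\lambda+2)-3k^2,\qquad b=a^2-4k^2\lambda(\lambda+6).
$$

Expanding both sides verifies

$$
\begin{aligned}
b-36k^2&=(\lambda^2-9k^2)\left[(\lambda+2)^2-k^2\right]\\
&=\prod_{n=-1}^{2}(j+k+n)\prod_{n=-1}^{2}(j-k+n).
\end{aligned}
$$

The first product is positive because $j+k\ge2$. The second is a product of four consecutive integers, so it is nonnegative. It is positive when $k=0$, since then $j\ge2$. Thus $b>0$ for every mode.

With $\mathrm{sgn}\,0=1$, set

$$
\begin{aligned}
K&=\mathrm{sgn}(a)\sqrt b-12i\omega M,\\
c(t)&=a+12i\omega M+8i\lambda\omega t-24\omega^2t^2.
\end{aligned}
$$

The modulus $|K|$ is the Teukolsky–Starobinsky constant. Direct substitution gives

$$
\begin{gathered}
\mathcal Lc=0,\qquad \langle c,c\rangle=-8i\omega|K|^2,\\
\langle c,f_1\rangle=-8i\omega\left[6i\omega E_0+(\lambda-6i\omega t)E_1\right]=0.
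\end{gathered}\tag{13}
$$

By Eq. (12), the second identity need only be checked at $t=0$.

The reduction is governed by the polynomial

$$
p=c+K=a+\mathrm{sgn}(a)\sqrt b+8i\lambda\omega t-24\omega^2t^2.\tag{14}
$$

**This polynomial has no real zero.** If $\lambda\omega\ne0$, it is real only at $t=0$, where $|p|=|a|+\sqrt b$. If $\omega=0$, it is a nonzero constant. If $\lambda=0$, it equals $-24\omega^2\Sigma$ with $\omega\neq0$.

For $w=f_1$, Eqs. (11) and (13) imply

$$
\begin{gathered}
\mathcal Lp=-8i\omega K,\qquad \langle c,p\rangle=-8i\omega K\bar p,\\
\langle p,w\rangle=-8i\omega\bar Kw,\qquad \langle p,p\rangle=-8i\omega(K\bar p+\bar Kp).
\end{gathered}\tag{15}
$$

Write $g=\dot p/p=g_1+ig_2$ and define the new variable

$$
q=f_2-gf_1,\qquad Q=e^{i\theta}\frac{p}{|p|}\,q.\tag{16}
$$

The third-order operator $\mathcal L-\langle c,\cdot\rangle/\bar p$ annihilates both $w$ and $p$. It therefore factors as $(\Delta\partial_t^2+F_1\partial_t+F_0)(\partial_t-g)$. Comparing the coefficients of $\partial_t^2$ and $\partial_t$ gives

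$$
\begin{aligned}
&\Delta\ddot q+F_1\dot q+F_0q=0,\\
&F_1=\dot\Delta+2i(\omega\Sigma+\Delta g_2),\\
&F_0=\lambda+2+2i\omega t-4\omega\Sigma g_2+\dot\Delta g+\Delta(3\dot g_1+i\dot g_2+g_1^2-3g_2^2).
\end{aligned}\tag{17}
$$

The phase in Eq. (16) has derivative $\omega\Sigma/\Delta+g_2$. It removes every imaginary term, leaving

$$
\begin{gathered}
\frac{d^2Q}{d\tau^2}+\Omega^2Q=0,\qquad \Omega^2=\omega^2\Sigma^2+\Delta V,\\
V=\lambda+2-2\omega\Sigma g_2+\dot\Delta g_1+\Delta(3\dot g_1+g_1^2-2g_2^2).
\end{gathered}\tag{18}
$$

The function $V$ is real and rational, with no pole on the real line.

The map $f\mapsto Q$ is a bijection of the two-dimensional solution spaces. Indeed, $q=0$ means that $f_1$ is a constant multiple of $p$. That multiple vanishes by Eqs. (13) and (15) if $\omega\ne0$, and by $E_1$ if $\omega=0$. Then $E_0$ gives $f=0$.

The map also preserves the symplectic form. Fix a time, let $s$ be the value of $w/p$ at that time, and put $v=w-sp$. At that time,

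$$
v=0,\qquad \dot v=q,\qquad \ddot v=\dot q+gq.
$$

Define $\tilde v$ in the same way from a second solution. By Eq. (15), the terms containing $s$ and $\tilde s$ cancel in $\langle v,\tilde v\rangle$, so it equals $\langle w,\tilde w\rangle$. Evaluating it instead from Eq. (11) gives

$$
\mathcal W=\Delta\left(\bar Q\,\dot{\tilde Q}-\dot{\bar Q}\,\tilde Q\right).\tag{19}
$$

In particular, $\mathcal W$ is nondegenerate. By Eq. (10), the map $f\mapsto f_4$ is therefore injective. Since $E_4$ is a second-order equation for $f_4$, the pair $(Q,\dot Q)$ is determined at each time by $\mathcal Th$ and its first time derivative. It is thus gauge invariant.

### D. Normalization and completeness

We fix $C_2$ using $j=0$, $k=2$. Here $\lambda=-6$ and $p=-24\zeta^2/L^2$. Eq. (6) gives

$$
h=\pm\frac{\Sigma}{4\pi}\,\mathrm{Re}\left[Q\,(\sigma^1+i\sigma^2)^2\right].\tag{20}
$$

For real $Q$, this is the Misner perturbation $\beta_-'=\pm Q/(8\sqrt3\,\pi)$. Its ADM kinetic term is

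$$
\frac{12\pi L}{G}\Delta(\dot\beta_-')^2=\frac{L}{16\pi G}\Delta\dot Q^2.
$$

Hence $C_2=1/(8\pi G)$.

The real functions of spin $j$ form a space of dimension $(2j+1)^2$. Linearized Cauchy data consist of 12 such functions, and lapse and shift consist of 4. By Moncrief's theorem [15], the kernel of the adjoint of the linearized constraint map is the space of Killing fields. Its dimension $n_j$ is 1 for $j=0$, 3 for $j=1$, and 0 otherwise.

The constraints and the gauge transformations each remove $4(2j+1)^2-n_j$ dimensions. The reduced phase space therefore has dimension

$$
4(2j+1)^2+2n_j.
$$

The Hertz potentials form a real space of dimension $4(2j+1)^2$, on which $\varpi$ is nondegenerate. None of them is pure gauge, so they fill the reduced space up to a symplectic complement of dimension $2n_j$.

The count also holds separately for each fibre charge. Spatial symmetric tensors have frame weights $0,0,\pm1,\pm2$, while lapse and shift have weights $0,0,\pm1$. The remaining weights $\pm2$ are those supplied by $\psi$ and $\bar\psi$. All Killing fields commute with $e_3$, so the complement has charge zero. We have proved the following.

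**Result 1.** *On every Taub background, the linearized vacuum solutions modulo gauge are described by four canonical pairs of constants, all of fibre charge zero, and the amplitudes*

$$
Q_{jrk}=\sqrt{8\pi G/L}\,\left(X^1_{jrk}+iX^2_{jrk}\right).
$$

*The $X$ and $P=dX/d\tau$ are gauge-invariant canonical variables. Their Hamiltonian is*

$$
H=\frac12\sum_{jrk}\sum_{I=1,2}\left[(P^I_{jrk})^2+\Omega_{jk}^2(\tau)(X^I_{jrk})^2\right],\tag{21}
$$

*with $\Omega^2_{jk}$ given by Eqs. (14) and (18).*

Three of the four constant pairs have $j=1$. The fourth is $(\delta M,\delta L)$, the degree of freedom described by $Q_+'$ in [2].

## III. Mode Hamiltonians

### A. Discrete solutions and squeezed states

Let $u$ solve Eq. (18), with $\bar u\,\partial_\tau u-u\,\partial_\tau\bar u=-i$. The method of invariants [16] gives a complete orthonormal set of solutions of the Schrödinger equation for each real oscillator:

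$$
\Phi_n=\frac{(u/\bar u)^{n/2}}{(2\pi)^{1/4}\sqrt{2^nn!\,\bar u}}\,H_n\!\left(\frac{X}{\sqrt2\,|u|}\right)\exp\!\left(\frac{i\,\partial_\tau\bar u}{2\bar u}X^2\right),\tag{22}
$$

where $H_n$ is a Hermite polynomial. For $k=0$, we have $V=j(j+1)$, and $u$ is a combination of Legendre functions of $(t-M)/t_0$.

From now on let $k\ne0$. The exponents of Eq. (8) at $t_\pm$ are $0$ and $2+2i\omega t_\pm$. Let $f^\pm$ be the solution analytic at $t_\pm$. Eq. (9) at $t=t_\pm$ is a three-term recurrence for its Taylor coefficients, and the series converges throughout the Taub region.

Let $v_\pm$ be the image of $f^\pm$ under Eq. (16), scaled to have Wronskian of unit modulus with its conjugate. As $\tau\to\pm\infty$, $v_\pm$ is asymptotic to a multiple of $e^{i\omega\Sigma(t_\pm)\tau}$. These functions, conjugated when $k>0$, define the in and out states through Eq. (22). Write

$$
v_-=\alpha v_++\beta\bar v_+,\qquad |\alpha|^2-|\beta|^2=1.
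$$

The in vacuum is a squeezed state of the out oscillator, with mean graviton number $N_{jk}=|\beta|^2$.

### B. Graviton number

By Eq. (4), the monodromy $U_\pm$ about $t_\pm$ is $\mathrm{diag}(e^{2\pi\omega t_\pm},e^{-2\pi\omega t_\pm})$ in the basis $(v_\pm,\bar v_\pm)$. Hence

$$
\begin{aligned}
\tfrac12\mathrm{tr}(U_+U_-)&=|\alpha|^2\cosh2\pi\omega(t_++t_-)-|\beta|^2\cosh2\pi\omega(t_+-t_-)\\
&=\cosh4\pi\omega M-2N_{jk}\sinh|2\pi\omega t_+|\,\sinh|2\pi\omega t_-|.
\end{aligned}\tag{23}
$$

The map from $R=e^{i\theta}f$ to $Q$ has analytic coefficients in a neighbourhood of $[t_-,t_+]$, apart from poles at the endpoints. We may therefore compute the trace using $R$, which satisfies

$$
\Delta\ddot R-\dot\Delta\dot R+\left[\frac{\omega^2\Sigma^2+2i\omega\Sigma\dot\Delta}{\Delta}+\lambda-8i\omega t\right]R=0.
$$

The only finite singular points are $t_\pm$, so we may use the ellipse $t=M+t_0\cos(\phi+i)$, $0\le\phi\le2\pi$. The substitution $R=\sin^{3/2}(\phi+i)\,\eta$ gives Hill's equation

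$$
\begin{gathered}
\partial_\phi^2\eta+\left[\kappa^2+\mathcal U(\phi)\right]\eta=0,\qquad \kappa=j+\tfrac12,\\
\mathcal U=-k^2-8i\omega t+\frac{\omega^2\Sigma^2+2i\omega\Sigma\dot\Delta-\frac{15}{4}t_0^2}{\Delta}.
\end{gathered}\tag{24}
$$

The potential $\mathcal U$ is smooth, periodic and independent of $j$. Iterating the Volterra equation gives the trace of the transfer matrix:

$$
\Xi=2\cos2\pi\kappa+\sum_{n\ge1}(-1)^n\!\!\int\limits_{0<\phi_1<\dots<\phi_n<2\pi}\prod_{l=1}^n\mathcal U(\phi_l)\frac{\sin\kappa(\phi_{l+1}-\phi_l)}{\kappa}\,d^n\phi,\tag{25}
$$

where $\phi_{n+1}=\phi_1+2\pi$. The $n$th term is bounded by $(2\pi\sup|\mathcal U|/\kappa)^n/n!$, so the series converges absolutely for every mode.

The factor $\sin^{3/2}(\phi+i)$ changes sign around the ellipse, so $\mathrm{tr}(U_+U_-)=-\Xi$. Since $2\kappa$ is an integer, the $n=1$ term vanishes. Since $j-k$ is also an integer, $\Xi=-2(-1)^{2k}+O(j^{-2})$ at fixed $k$. Substitution in Eq. (23) gives the graviton number.

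**Result 2.** *For every Taub background and every mode with $k\ne0$,*

$$
N_{jk}=\frac{\cosh(2\pi kM/L)+\Xi/2}{2\sinh|\pi kt_+/L|\,\sinh|\pi kt_-/L|}.\tag{26}
$$

*As $j\to\infty$ at fixed $k$,*

$$
N_{jk}=\frac{\cosh(2\pi kM/L)-(-1)^{2k}}{2\sinh|\pi kt_+/L|\,\sinh|\pi kt_-/L|}+O(j^{-2}).\tag{27}
$$

*The in and out Fock representations are unitarily inequivalent.*

For the last statement, take $k=\frac12$. The limit in Eq. (27) is then positive for all $M$, so the sum of $N_{jk}$ over modes diverges. Shale's criterion [17] requires this sum to be finite for equivalence.

### C. Every charged mode is excited

Eq. (26) does not show whether its numerator can vanish. We exclude this for $M\ne0$ by continuing the mode through both horizons to $t=\pm\infty$. A related connection between entire solutions and behaviour at infinity is known for prolate spheroidal functions [18].

Suppose $N_{jk}=0$. Then a nonzero solution $f$ is analytic at both $t_\pm$, and hence entire. The corresponding $q$ is meromorphic, with no real poles.

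Continue the coefficients of Eq. (17) as rational functions of $t$. At infinity, $g=2/t+O(t^{-2})$ and $g_2=O(t^{-2})$, so

$$
\ddot q+\left[-2i\omega+\frac{2-4i\omega M}{t}+O(t^{-2})\right]\dot q+\left[-\frac{2i\omega}{t}+O(t^{-2})\right]q=0.
$$

Take $\omega>0$. For $\omega<0$, exchange the upper and lower half-planes below. The standard theorem on irregular singular points of rank one [19] provides solutions

$$
\begin{aligned}
q_a&\sim t^{-1}, &&-2\pi<\arg t<\pi,\\
q_b&\sim t^{-1+4i\omega M}e^{2i\omega t}, &&-\pi<\arg t<2\pi.
\end{aligned}
$$

These expansions are uniform and differentiable in closed subsectors. On the real axis, as $t\to\pm\infty$, we have

$$
tq=A_\pm+B_\pm|t|^{4i\omega M}e^{2i\omega t}+O(t^{-1}).\tag{28}
$$

By Abel's formula, every Wronskian behaves as a constant times $t^{-2+4i\omega M}e^{2i\omega t}$. Continuing the Wronskian of $q$ and $q_b$ through the upper half-plane gives $A_-=A_+$. Continuing that of $q$ and $q_a$ through the lower half-plane gives

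$$
B_-=e^{4\pi\omega M}B_+.\tag{29}
$$

Both paths lead to the same function on the negative axis, because $q$ is single valued.

Now $f$ is smooth across both horizons. By Eqs. (12) and (19), the quantity

$$
\frac{\langle f_1,f_1\rangle}{2i}=\Delta\,\mathrm{Im}(\bar q\dot q)+(\omega\Sigma+\Delta g_2)|q|^2
$$

is constant on the whole real line. By Eq. (28), its limits are $\omega(|A_\pm|^2-|B_\pm|^2)$. Thus $|B_-|=|B_+|$, and for $M\ne0$ Eq. (29) forces $B_\pm=0$.

It follows that $q$ is a multiple of $q_a$, whose sector covers every direction. Hence $q=O(1/t)$ at infinity. Integrating $\frac{d}{dt}(f_1/p)=q/p$ gives $f_1=O(t^2)$. By Liouville's theorem, $f$ is a polynomial of degree at most three. Then $f_4=0$, contradicting the injectivity of $f\mapsto f_4$.

Every nonzero $f$ therefore contains the exponent $2+2i\omega t_\pm$ at one horizon at least. There $|f_4|$ grows as $\Delta^{-2}$. Eq. (7) and the orthogonality of the harmonics give the following.

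**Result 3.** *If $M\ne0$, then $N_{jk}>0$ for every mode with $k\ne0$. If a smooth linearized solution $h$ has any harmonic of nonzero fibre charge that is not pure gauge, then*

$$
\|\mathcal Th\|_{L^2(\mathbb S^3)}\ge C\Delta^{-2},\qquad C>0,
$$

*near at least one of the two horizons.*

The integral curves of $\ell$ are null geodesics with affine parameter $t$, and $m$ is parallel along them up to a phase. The divergence is therefore one of tidal force. The restriction on the charge is necessary: for $k=0$, the mode with $Q$ a Legendre polynomial has $f$ polynomial and $\mathcal Th$ bounded.

## IV. $\beta_-'$ Hamiltonian

For $j=0$ and $k=2$, we have $g=2/\zeta$, and Eq. (18) collapses to $V=-2$. Thus

$$
H=\tfrac12P^2+\tfrac12\left(\frac{\Sigma^2}{L^2}-2\Delta\right)X^2.\tag{30}
$$

This is the transverse oscillator of [2], as one sees from $e^{4\alpha+4\beta_+}\propto\Sigma^2$ and $e^{4\alpha-2\beta_+}\propto4L^2\Delta$ in Misner variables. Its states are given by Eq. (22), and its graviton number by Eq. (26).

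For this mode, positivity also holds at $M=0$. We use an integral transform in the spirit of Whiting [20]. Scale $L$ to 1 and suppose $N_{02}=0$. Then $F=e^{-i\theta}v_-$ is a nonzero entire solution of

$$
\frac{d}{dt}\left[(1-t^2)\dot F\right]+2i(1+t^2)\dot F+(2it-2)F=0.
$$

It is of exponential type and is $O(1/t)$ on the real line. By the Paley–Wiener theorem, $F=\int\hat F(z)e^{izt}dz$, with $\hat F\in L^2$ of compact support. In the sense of distributions,

$$
\partial_z\left[z(2-z)\,\partial_z\hat F\right]=(z^2+2z+2)\hat F.\tag{31}
$$

This equation is regular away from $z=0,2$, so the support lies in $[0,2]$. The bracket has an $L^2$ derivative, so it is continuous and vanishes at both endpoints. This excludes the logarithmic Frobenius solutions, and $\hat F$ is smooth on $[0,2]$. Multiplying Eq. (31) by the conjugate of $\hat F$ and integrating gives

$$
\int_0^2\left[z(2-z)|\partial_z\hat F|^2+(z^2+2z+2)|\hat F|^2\right]dz=0,
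$$

a contradiction. **The $\beta_-'$ mode is therefore excited on every Taub background.**

This also explains why the elementary solution for $Q_+'$ has no counterpart here. Since both Bogoliubov coefficients are nonzero, the hyperbolic matrices $U_+$ and $U_-$ share no eigenvector. They generate a Zariski dense subgroup of $SL(2,\mathbb C)$. By the classification in [21], no nonzero solution for $\beta_-'$ can be built from algebraic functions, exponentials and quadratures. This agrees with the known nonintegrability of Bianchi IX [22].

## V. Discussion

We have extended the homogeneous reduction of [2] to the full linearized gravitational field on Taub. The quadratic polynomial $p$ makes the extension possible. It converts the complex Teukolsky equation into a real oscillator and preserves the symplectic form. Because it has no real zero, it introduces no singular times.

Graviton creation does not die out at short wavelength. At fixed fibre charge it tends to the value in Eq. (27), which distinguishes integer from half-integer charge and is positive unless $M=0$ and $k$ is an integer.

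Some questions remain open. For $M=0$, we have not excluded isolated zeros of $N_{jk}$ among the inhomogeneous modes. The three constant pairs with $j=1$ have been counted, but we have not written down their metrics. Finally, all of our results concern the linear theory. We have not imposed the four second-order conditions associated with the Killing fields [15], which a perturbation must satisfy to be tangent to a family of exact solutions.

## References

1. A. H. Taub, Ann. Math. **53**, 472 (1951); C. W. Misner and A. H. Taub, Sov. Phys. JETP **28**, 122 (1969).
2. J. H. Bae, arXiv:1410.3446.
3. S. Bonanos, Commun. Math. Phys. **22**, 190 (1971).
4. G. Holzegel, arXiv:gr-qc/0602045.
5. D. Bini, C. Cherubini, R. T. Jantzen and B. Mashhoon, arXiv:gr-qc/0301080.
6. F. Gray, V. Skoupý and V. Witzany, arXiv:2612.02213.
7. S. R. Green, S. Hollands and P. Zimmerman, Class. Quantum Grav. **37**, 075001 (2020).
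8. C. Iuliano and J. Zahn, arXiv:2307.07467.
9. D. Häfner and C. K. M. Klein, arXiv:2602.09796.
10. S. A. Teukolsky, Astrophys. J. **185**, 635 (1973).
11. R. M. Wald, Phys. Rev. Lett. **41**, 203 (1978); P. L. Chrzanowski, Phys. Rev. D **11**, 2042 (1975); L. S. Kegeles and J. M. Cohen, Phys. Rev. D **19**, 1641 (1979).
12. K. Prabhu and R. M. Wald, Class. Quantum Grav. **35**, 235004 (2018).
13. S. Chandrasekhar and S. Detweiler, Proc. R. Soc. A **345**, 145 (1975); S. Detweiler, Proc. R. Soc. A **352**, 381 (1977).
14. A. Castro, J. M. Lapan, A. Maloney and M. J. Rodriguez, arXiv:1304.3781.
15. V. Moncrief, J. Math. Phys. **16**, 493 (1975); **17**, 1893 (1976).
16. H. R. Lewis and W. B. Riesenfeld, J. Math. Phys. **10**, 1458 (1969).
17. D. Shale, Trans. Amer. Math. Soc. **103**, 149 (1962).
18. F. Fauvet, J.-P. Ramis, F. Richard-Jung and J. Thomann, Appl. Numer. Math. **60**, 1309 (2010).
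19. F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Ch. 7, §2.
20. B. F. Whiting, J. Math. Phys. **30**, 1301 (1989).
21. J. J. Kovacic, J. Symbolic Comput. **2**, 3 (1986).
22. A. Latifi, M. Musette and R. Conte, Phys. Lett. A **194**, 83 (1994); J. J. Morales-Ruiz and J.-P. Ramis, Methods Appl. Anal. **8**, 97 (2001).
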